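\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\an}{\mathrm{an}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\oL}{\overline L}
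\newcommand{\oM}{\overline M}
\newcommand{\oN}{\overline N}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}

\begin{document}

\title[Equality in the arithmetic Hodge Index Theorem]{Equality in the arithmetic Hodge Index Theorem over function fields, and polarizations of height zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arithmetic Hodge index inequality over the function field of a curve holds for all nef adelic line bundles with big underlying line bundles. Carney determined its equality cases under additional positivity and boundedness hypotheses. We determine them under the hypotheses of the inequality alone, in every characteristic. The main case is that of polarizations of height zero, such as the canonical polarizations of dynamical systems, where new equality cases appear. For ample polarizations of height zero we prove that every equality case is bounded by the polarization, after its metric is changed away from the support of the mixed curvature. As an application, two nef heights attached to ample line bundles which share a generic sequence of small points are each bounded by a multiple of the other.
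\end{abstract}

\maketitle

\section{Introduction}

An index theorem consists of an inequality and a description of its equality cases. Faltings \cite{Fa} and Hriljac \cite{Hr} obtained both for arithmetic surfaces, and Moriwaki \cite{Mo} did so for arithmetically ample polarizations in higher dimension. For adelic line bundles, treated by Yuan and Zhang \cite{YZ} over number fields and by Carney \cite{C1} over function fields, the equality statement needs stronger hypotheses than the inequality. This paper closes that gap over function fields.

Throughout, $k$ is an algebraically closed field and $K$ is the function field of a smooth projective curve $B$ over $k$. We fix a geometrically integral and geometrically normal projective variety $\pi:X\to\Spec K$ of dimension $n\ge2$, with $X(K)\neq\emptyset$. Line bundles have rational coefficients. Let $\oL_1,\dots,\oL_{n-1}$ be nef adelic line bundles with every $L_i$ big, and let $\oM$ be integrable with $M\cdot L_1\cdots L_{n-1}=0$. By \cite[Theorem 3.1]{C1},
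\begin{equation}\label{hit}
\oM^2\cdot\oL_1\cdots\oL_{n-1}\le0.
\end{equation}
Recall that $\oM$ is \emph{$\oL$-bounded} if $m\oL\pm\oM$ are nef for some $m>0$. If every $\oL_i$ is arithmetically positive and $\oM$ is $\oL_i$-bounded for every $i$, the same theorem says that equality holds exactly for
\[\oM\in\pi^*\widehat\Pic(K)_\Q+\Tr_{K/k}(\Pic^0(X))_\Q,\]
where the line bundles in Chow's trace carry their canonical metrics. The extensions to finitely generated fields in \cite{YZ2,C2} keep both hypotheses. For quasi-projective varieties, Abboud \cite{Ab} has a local version, and Shang \cite{Sh} has a global one which assumes equality for all polarizations at once.

Neither hypothesis can simply be dropped. On $\mathbb P^2\times B$, the exceptional divisor $E$ of the blow-up of a closed point satisfies $E^2\cdot\cO(1)=0$. On an abelian variety, take $M$ and the $L_i$ symmetric with their canonical metrics; then equality always holds in \eqref{hit}. We show that these two mechanisms are the only new ones. Put
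\[\oL:=\oL_1+\dots+\oL_{n-1}.\]
For a place $v$, let $J_v\subset X_v^{\an}$ be the closure of the union of the supports of the measures $c_1(\oN)c_1(\oL_1)\cdots c_1(\oL_{n-1})$, where $\oN$ runs over the nef adelic line bundles. Write $\cO(f)$ for the trivial bundle with $-\log\|1\|_v=f_v$.

\begin{theorem}\label{main}
Let $\oL_1,\dots,\oL_{n-1}$ be nef with every $L_i$ ample, and let $\oM$ be integrable with $M\cdot L_1\cdots L_{n-1}=0$. Equality holds in \eqref{hit} if and only if
\[\oM=\oM'+\cO(f),\]
where every $f_v$ is constant on $J_v$, and
\begin{enumerate}
\item $\oM'\in\Tr_{K/k}(\Pic^0(X))_\Q$, in the case $\oL^{n+1}>0$;
\item $\oM'$ is $\oL$-bounded, in the case $\oL^{n+1}=0$.
\end{enumerate}
\end{theorem}

The main part is (2). There the vanishing of one intersection number produces nef metrics of height zero on $mL+M$ and $mL-M$ for large $m$. When the $L_i$ are only big, the equality cases involve birational models of $X$. Theorem \ref{big} determines them, and so covers the whole range of \eqref{hit}.

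The answer has the same shape as the classification of the extremals of the Alexandrov--Fenchel inequality, due to Shenfeld and van Handel \cite{SvH} for polytopes and to Xiong and Zou \cite{XZ} for all convex bodies. In their language (1) is the supercritical case and (2) is the critical case. The supercritical case for nef classes on a complex projective manifold was studied by Hu and Xiao \cite{HX} and settled by Hu \cite{Hu}. In convex geometry the additional extremals of the critical case come from a linear projection. A polarization of height zero need not be pulled back through any fibration, so here they must be constructed differently.

\subsection{Arithmetic dynamics}
The canonical metrics of polarized dynamical systems are nef of height zero. The following rigidity statement applies to them, but needs no endomorphism.

\begin{theorem}\label{rigid}
Let $\overline A$ and $\overline A'$ be nef adelic line bundles on $X$ with $A$ and $A'$ ample. Suppose that $h_{\overline A}$ and $h_{\overline A'}$ both tend to $0$ along some generic sequence in $X(\overline K)$. Then each of $\overline A,\overline A'$ is bounded by the other. In particular, for some $C>0$,
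\[C^{-1}h_{\overline A}\le h_{\overline A'}\le C\,h_{\overline A}\quad\text{on all of }X(\overline K).\]
\end{theorem}

This contains the rigidity theorem for points of height zero in \cite{C1}; see Section \ref{dyn}.

\subsection{Outline of paper and sketch of methods}
Section \ref{prelim} fixes models and collects the tools. Section \ref{proof} first treats vertical line bundles, by a Poincar\'e inequality whose constant does not depend on the model. It then proves an estimate for divisor classes whose constants do not depend on the variety: a linear form which is small on nef classes is small in the Hodge norm. Because of this uniformity we can apply it to $\oL_i+\delta F$, where $F$ is a fiber, and let $\delta\to0$. In height zero this shows that $\oM$ is, up to vertical and contracted divisors, a difference of limits of nef classes of height tending to zero. When the $L_i$ are ample we then turn such limits into adelic metrics on $X$ itself. Section \ref{dyn} gives the application, and Section \ref{further} says what remains open.

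\section{Preliminaries}\label{prelim}

\subsection{Divisor classes}
Let $Y$ be a projective variety of dimension $N\ge2$ over $k$. A \emph{class} is an element of the real N\'eron--Severi space $N^1(Y)$, and $x\le y$ means that $y-x$ is pseudo-effective. A \emph{modification} is a projective birational morphism with normal source. We often omit pullbacks from the notation.

Call $Y$ \emph{good} if it is normal and has a finite cover $Y^s\to Y$ with $Y^s$ smooth and $k(Y^s)/k(Y)$ a normal extension. Taking norms shows that a good variety is $\Q$-factorial. Every $Y$ has a good modification. In characteristic zero, resolve singularities. Otherwise, \cite[Theorem 7.3]{dJ} gives a smooth projective alteration $Y^s$ with an action of a finite group $\Gamma$ over $Y$ such that $k(Y^s)^\Gamma/k(Y)$ is purely inseparable; normalize a high Frobenius twist of $Y^s/\Gamma$ in $k(Y)$. If $Y$ is good and $\rho:Y'\to Y$ is a modification, then $\rho_*$ is defined on classes. For nef $P$, the negativity lemma says that $\rho^*\rho_*P-P$ is an effective exceptional divisor.

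We use the Khovanskii--Teissier inequalities, Siu's inequality $\vol(P-P')\ge P^N-NP^{N-1}P'$ for nef $P,P'$, and Fujita approximation: a big class $\xi$ dominates nef classes $P$ on modifications with $P^N$ arbitrarily close to $\vol\xi$. These hold in every characteristic \cite{La,Ta,Cu}. We use the classical Hodge Index Theorem, which also holds over $K$, in the following form.

\smallskip
\noindent\textbf{(H)} \emph{If $\bA$ is a product of $N-2$ nef classes, the form $b(x,y)=x\cdot y\cdot\bA$ has at most one positive eigenvalue. It is nondegenerate if the factors are ample. If $b(z,z)\ge0$ and $b(z,\cdot)\ne0$, then $b$ is negative semidefinite on $z^\perp$, and the isotropic vectors of $z^\perp$ lie in $\R z+\ker b$.}
\smallskip

The second inequality below is Diskant's; compare \cite{BFJ1,Cu}.

\begin{lemma}\label{volume}
Let $\xi$ be big. If $Y$ is good, $\Lambda$ is ample and $D$ is a prime divisor, then
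\[\limsup_{s\to0^+}\frac{\vol\xi-\vol(\xi-sD)}s\le N\,\frac{\max(0,\xi\Lambda^{N-2}D)^{N-1}}{(\Lambda^{N-1}D)^{N-2}}.\]
For any $Y$ and any nef and big $\Lambda$, put $m=\xi\Lambda^{N-1}/\Lambda^N$ and $w=\vol\xi/\Lambda^N$. Then
\[\xi\ge\big(m-(m^N-w)^{1/N}\big)\Lambda.\]
\end{lemma}
\begin{proof}
Choose $H$ with $H$ and $H+D$ ample. Filtering sections by their order along $D$ gives $\vol\xi-\vol(\xi-sD)\le Ns\vol((\xi+sH)|_D)$. Now apply the Khovanskii--Teissier inequality to Fujita approximations on $D$. For the second claim we may assume by continuity that $Y$ is good and $\Lambda$ is ample and rational. Take for $D$ a general member of a multiple of $\Lambda$ and integrate. This gives $\vol(\xi-s\Lambda)/\Lambda^N\ge w-m^N+(m-s)^N$ for as long as $\xi-s\Lambda$ is big.
\end{proof}

\subsection{Adelic line bundles and models}\label{models}
We follow \cite{Z95,C1}. A nef adelic line bundle is a limit of nef model metrics, the convergence being uniform at finitely many places and stationary elsewhere. Let $F$ be the class of a fiber over $B$, and write $F_v=\sum m_DD$ for the fiber over $v$. Each component $D$ defines a point $x_D\in X_v^{\an}$, and a vertical Cartier divisor $U$ defines a model function with value $\ord_D(U)/m_D$ at $x_D$. The points $x_D$ from all models are dense. We write $x_K$ for the restriction of a class to the generic fiber. For an $\R$-divisor $U$, we write $|U|$ for the divisor obtained by taking absolute values of the coefficients.

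From now on the $\oL_i$ are nef, the $L_i$ are big, and $\oM$ is integrable with $M\cdot L_1\cdots L_{n-1}=0$. Choose nef models $\cL_{i,j}$ converging to $\oL_i$ as $j\to\infty$. Choose models $\cM_j$ converging to $\oM$ which are differences of two such sequences. Fix a normal model $\cX_0$ carrying the terms with $j=1$. Fix a nonempty finite set $S$ of places outside which the fibers of $\cX_0$ are integral and the metrics do not depend on $j$. Fix a good modification $\cX_1$ of $\cX_0$, with generic fiber $X_1$. Let $\cY_j$ be a good modification of $\cX_1$ carrying the $j$th terms. We replace $\cY_j$ by a higher one whenever convenient; \emph{constants will depend neither on $j$ nor on this choice}. Put
\[\cL_j=\sum_i\cL_{i,j},\qquad\Theta_j=\cL_{1,j}\cdots\cL_{n-1,j},\qquad Q_j(x,y)=x\cdot y\cdot\Theta_j,\]
and let $\Theta_j^{(i)}$ be the product with the $i$th factor left out. By (H), $Q_j$ is negative semidefinite on $F^\perp$.

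By Kodaira's lemma there are an ample rational class $\cH$ on $\cX_1$ and a constant $c_0$ with
\begin{equation}\label{kodaira}
\cL_{i,j}+c_0F\equiv\cH+G_{i,j},
\end{equation}
where $G_{i,j}$ is effective and its generic fiber is pulled back from a divisor $G_i$ on $X_1$ independent of $j$. Put $H=\cH_K$.

\subsection{Contracted divisors}
A horizontal prime divisor $D$ on a good modification is \emph{contracted} if $D_K\cdot L_1\cdots L_{n-1}=0$. Let $I_D$ be the set of $i$ with $DF\Theta_j^{(i)}\not\equiv0$.

\begin{lemma}\label{contracted}
Let $D$ and $D'$ be contracted divisors on $\cY_j$.
\begin{enumerate}
\item If $I_D=\emptyset$, then $Q_j(D,\cdot)=0$. If $i\in I_D$, then $Q_j(D,\cL_{i,j})=0$.
\item $Q_j(D,x)=0$ if $x_K\equiv0$, and $Q_j(D,D')=0$ if $I_D\ne I_{D'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Drop the index $j$. For $i\in I_D$ apply (H) on $D$ to the form $xyD\Theta^{(i)}$ and $z=F$. The class $\cL_i$ lies in $F^\perp$ and has nonnegative square. Hence, for some $h\in\R$,
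\[Q(D,x)=h\,xDF\Theta^{(i)}\quad\text{for all }x.\]
This vanishes for $x=\cL_i$, for $x_K\equiv0$, and for $x=D'$ with $i\notin I_{D'}$.

It remains to treat $I_D=\emptyset$. Let $\cH'$ be ample on $\cY_j$, and choose a maximal set $J$ with $DF\cL_J\cH'^{\,n-1-|J|}>0$, where $\cL_J=\prod_{i\in J}\cL_i$. There are two indices $i,i'\notin J$. For the form $b=xyD\cL_J\cH'^{\,n-2-|J|}$, both $\cL_i$ and $\cL_{i'}$ lie in $\R F+\ker b$ by (H), so $b(\cL_i,\cL_{i'})=0$. Therefore $Q(D,\cH')=0$, and $Q(D,\cdot)=0$.
\end{proof}

Let $V$ be the quotient of $N^1(\cX_1)$ by the span of the vertical and the contracted prime divisors, and fix a norm on $V$. For a class $x$ on a modification of $\cX_1$, let $[x]\in V$ be the image of its push-forward. The classes $[\oM]:=[\cM_j]$ and $[\oL]:=[\cL_j]$ do not depend on $j$.

\begin{lemma}\label{norm}
For all $i$ and all pseudo-effective $E$ on $\cY_j$, we have $\|[E]\|\le C\,Q_j(E,\cL_{i,j}+F)$.
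\end{lemma}
\begin{proof}
We may assume that $E$ is the strict transform of a horizontal, non-contracted prime divisor of $\cX_1$. Then $Q_j(E,F)$ is positive and independent of $j$, so we may discard the finitely many components of the $G_l$. For the remaining $E$, \eqref{kodaira} gives
\[E\cH^n\le E(\cL_{i,j}+c_0F)\prod_l(\cL_{l,j}+c_0F)\le Q_j(E,\cL_{i,j})+C\,EF\cH^{n-1},\]
and also $EF\cH^{n-1}\le Q_j(E,F)$. Finally, $E\cH^n$ bounds the norm of an effective class on $\cX_1$.
\end{proof}

\subsection{Small and negligible sequences}
\begin{definition}
A sequence $(P_j)$ of nef classes on modifications of $\cX_1$ is \emph{small} if the degrees $P_{j,K}\cdot L^{n-1}$ are bounded and $P_j\cdot\oL^n\to0$. A sequence $(E_j)$ of effective $\R$-divisors on the $\cY_j$ is \emph{negligible} if $Q_j(E_j,\cN)\to0$ for every nef class $\cN$ on every modification of $\cX_1$.
\end{definition}

Here $P\cdot\oL^n=\lim_lP\cdot\cL_l^n$. The convergence is uniform over nef $P$ of bounded degree, so one may use $P_j\cL_j^n$ in the definition. By Lemma \ref{norm}, $[P_j]$ is bounded along a small sequence. The limits of $[P_j]$ along small sequences form a convex cone $\cW\subset V$. Let $W$ be its span.

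\begin{lemma}\label{small}
Suppose $\oL^{n+1}=0$. If $(P_j)$ is small, then $P_j\le R\cL_j+\delta_jF$ for a constant $R$ and some $\delta_j\to0$. Hence a product of $n+1$ small sequences tends to $0$, and a product of $n$ small sequences with $F$ is bounded.
\end{lemma}
\begin{proof}
For fixed $\delta>0$, Siu's inequality gives
\[\vol(R\cL_j+\delta F-P_j)\ge(n+1)\delta R^{n-1}\big(RL^n-nP_{j,K}L^{n-1}\big)-o(1).\qedhere\]
\end{proof}

\section{Proof of the Hodge Index Theorem}\label{proof}

\subsection{Statement of results}
We keep the notation of Section \ref{models}, with any choice of approximating models.

\begin{theorem}\label{big}
Let $\oL_1,\dots,\oL_{n-1}$ be nef with every $L_i$ big, and let $\oM$ be integrable with $M\cdot L_1\cdots L_{n-1}=0$. Equality holds in \eqref{hit} if and only if, on suitable $\cY_j$,
\[\cM_j\equiv\begin{cases}cF+E_j-E_j'&\text{in the case }\oL^{n+1}>0,\\ cF+E_j-E_j'+P_j-P_j'&\text{in the case }\oL^{n+1}=0,\end{cases}\]
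with $c\in\R$, negligible sequences $(E_j),(E_j')$ and small sequences $(P_j),(P_j')$.
\end{theorem}

Theorems \ref{main} and \ref{big} rest on the next two propositions, which are proved in Sections \ref{horizsec} and \ref{boundedsec}.

\begin{proposition}\label{horizontal}
Suppose that equality holds in \eqref{hit}. If $\oL^{n+1}>0$, then $[\oM]=0$. If $\oL^{n+1}=0$, then $[\oM]\in W$.
\end{proposition}

When the $L_i$ are ample, we choose $\cX_0$ to be a normalized vertical blow-up of a model on which $L$ extends to an ample bundle. Then $L$ has an ample extension $\cL_0$ to $\cX_0$.

\begin{proposition}\label{bounded}
Suppose that the $L_i$ are ample, $\oL^{n+1}=0$ and $[\oM]\in W$. Then $M$ has an $\oL$-bounded adelic metric.
\end{proposition}

\subsection{Vertical line bundles}
Let $\bA$ be a product of $n-1$ classes taken from $\cH$ and the $\cL_{i,j}$, and let $\cA$ be one of these classes. For $U$ with $UF\bA=0$ put $\|U\|_\bA=(-U^2\bA)^{1/2}$. Let $\cN$ be a fixed nef class, or the $j$th nef model approximating a fixed nef adelic line bundle. Apply Cauchy--Schwarz to $U$ and $\cN-b\cA$, where $b=\cN F\bA/\cA F\bA$. This gives
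\begin{equation}\label{transfer}
|U\cN\bA|\le C\,|U\cA\bA|+C\|U\|_\bA.
\end{equation}
Distinct prime divisors satisfy $DD'\bA\ge0$. So replacing $U$ by $|U|$ does not increase $\|U\|_\bA$, provided every component of $U$ is orthogonal to $F$.

\begin{proposition}\label{poincare}
Fix a place $v$. For every $\R$-divisor $U$ on $\cY_j$ supported over $v$, there is $a\in\R$ with
\[Q_j(|U-aF_v|,\cH)\le C\|U\|_{\Theta_j}.\]
\end{proposition}

The proof exchanges one factor at a time by a penalized minimization. Xiong and Zou \cite[Lemma 3.7]{XZ} use the same device for polytopes, building on \cite{SvH}.

\begin{proof}
Drop the index $j$, and put $\bA_r=\cL_1\cdots\cL_r\cH^{n-1-r}$. We prove the statement with $\bA_r$ in place of $\Theta_j$, by induction on $r$. For $r=0$, pushing $U$ forward to $\cX_1$ preserves the left side and does not increase the right side. On the fixed model $\cX_1$ the statement follows from Zariski's lemma, by which $\|U\|_{\bA_0}$ vanishes only on multiples of $F_v$.

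For $r\ge1$ write $\bA_r=\cL_r\bB$ and $\bA_{r-1}=\cH\bB$. We claim that there is $U'$ supported over $v$ with
\begin{equation}\label{exchange}
\|U'\|_{\bA_r}\le\|U\|_{\bA_r},\qquad\|U'\|_{\bA_{r-1}}\le\|U\|_{\bA_r},\qquad|U'-U|\cL_r\bA_r\le C\|U\|_{\bA_r}.
\end{equation}
Let $G$ be the divisor $G_{r,j}$ of \eqref{kodaira}. After increasing $c_0$ by one, we may assume that its coefficients $g_D$ along the components of $F_v$ are positive. Add the same small ample class to $\cL_r$, $\cH$ and the factors of $\bB$. Then $w_D=D\cL_r\bA_r>0$. Let $U'=U+\sum u_DD$ minimize
\[\Phi=\|U'\|^2_{\bA_r}+\sum_Du_D^2w_D/g_D.\]
The minimum is at most $\|U\|_{\bA_r}^2$, and $U'D\bA_r=u_Dw_D/g_D$. By (H) on $D$, we get $U'^2\bB D\le u_D^2w_D/g_D^2$. For every other prime divisor $D$ we have $U'^2\bB D\le0$, since $U'$ is vertical. Therefore
\[\|U'\|^2_{\bA_{r-1}}=\|U'\|^2_{\bA_r}+U'^2\bB G\le\Phi,\qquad\Big(\sum|u_D|w_D\Big)^2\le\Phi\cdot G\cL_r\bA_r\le C\Phi.\]
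This is \eqref{exchange} for the perturbed classes. The number $\|U'\|^2_{\bA_r}$ is a nonnegative combination of the squares $(\ord_DU'/m_D-\ord_{D'}U'/m_{D'})^2$. So if $a_1F_v\le U\le a_2F_v$, truncation shows that $U'$ lies in the same range. We may thus let the perturbation tend to zero, and the claim follows.

Choose $a$ for $U'$ by induction, and put $U''=|U'-aF_v|$. Up to constant factors and errors $O(\|U\|_{\bA_r})$, the inequalities \eqref{transfer} and \eqref{exchange} bound each of the following numbers by the next:
\[|U-aF_v|\cH\bA_r,\quad|U-aF_v|\cL_r\bA_r,\quad U''\cL_r\bA_r,\quad U''\cH\bA_r=U''\cL_r\bA_{r-1},\quad U''\cH\bA_{r-1}.\]
The last is at most $C\|U'\|_{\bA_{r-1}}\le C\|U\|_{\bA_r}$.
\end{proof}

\begin{cor}\label{vertical}
An integrable $\cO(f)$ gives equality in \eqref{hit} if and only if every $f_v$ is constant on $J_v$.
\end{cor}
\begin{proof}
Suppose that equality holds, and let $\oN$ be nef. Apply the proposition and \eqref{transfer} to the model functions approximating $f_v$, and pass to the limit. This shows that $f_v$ is constant on the support of $c_1(\oN)c_1(\oL_1)\cdots c_1(\oL_{n-1})$. Using the sum of two choices of $\oN$ shows that the constant does not depend on $\oN$. Conversely, the intersection number is $\sum_v\int f_v\,c_1(\cO(f))c_1(\oL_1)\cdots c_1(\oL_{n-1})$, and each of these signed measures is supported on $J_v$ and has total mass zero.
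\end{proof}

\subsection{A uniform estimate for divisor classes}

\begin{proposition}\label{uniform}
Fix $N\ge3$ and $c\ge1$. There is a bounded function $\omega$ on $(0,1]$, with $\omega(\eta)\to0$ as $\eta\to0$, having the following property. Let $Y$ be good of dimension $N$, and let $\Lambda$ be nef and big. Let $A_1,\dots,A_{N-2}$ be nef classes with $\Lambda-A_i$ nef and $\Lambda\le cA_i$. Put
\[q(x,y)=xyA_1\cdots A_{N-2}/\Lambda^N,\qquad m(x)=x\Lambda^{N-1}/\Lambda^N.\]
Let $\gamma$ be a linear form on $N^1(Y)$ such that
\begin{enumerate}
\item[(i)] $|\gamma(E)|\le q(E,A_i)$ for all $i$ and all pseudo-effective $E$;
\item[(ii)] $|\gamma(\rho_*P)|\le\eta\,m(\rho_*P)$ for all nef $P$ on all modifications $\rho:Y'\to Y$.
\end{enumerate}
Then $|\gamma(x)|\le\omega(\eta)\big(|q(x,\Lambda)|+|q(x,x)|^{1/2}\big)$ for all $x$.
\end{proposition}

Note that (i) implies (ii) with $\eta=1$. The variational problem in the proof is the algebraic Minkowski problem of Lehmann and Xiao \cite{LX}. Its use for a linear estimate is modeled on the auxiliary Monge--Amp\`ere equations of K\"ahler geometry, as in \cite{GT}.

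\begin{proof}
In this proof constants depend only on $N$ and $c$. Adding the same small ample class to $\Lambda$ and the $A_i$, and halving $\gamma$, we may assume that these classes are ample.

In Steps 1--3 we suppose that every $A_i=\Lambda$. Since $|\gamma(\Lambda)|\le\eta$, we may replace $\gamma$ by $(\gamma-\gamma(\Lambda)m)/2$ and assume $\gamma(\Lambda)=0$. Put $\|x\|^2=m(x)^2-q(x,x)$. By (H) this is a Euclidean seminorm vanishing on $\Lambda$, and $q(x,y)\le m(x)m(y)+\|x\|\|y\|$.

\emph{Step 1: the maximizers.} For $|t|\le\frac12$, let $\xi_t$ maximize the volume on the compact set of pseudo-effective classes with $(m+t\gamma)(\xi)=1$. Then $\vol\xi_t\ge\Lambda^N$, and $\vol\xi\le\vol\xi_t\cdot(m+t\gamma)(\xi)^N$ for all big $\xi$. Taking $\xi=\xi_t-sD$ and using Lemma \ref{volume} gives
\[q(\xi_t,D)\ge m(D)\big(1+t\gamma(D)/m(D)\big)^{1/(N-1)}\]
for every prime divisor $D$. Hence, for all pseudo-effective $E$,
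\begin{equation}\label{EL}
q(\xi_t,E)\ge(1-t^2)m(E)+\frac t{N-1}\gamma(E)\ge0.
\end{equation}
Let $P\le\xi_t$ run through Fujita approximations. Since $\vol\rho_*P\ge P^N$, maximality forces $(m+t\gamma)(\xi_t-\rho_*P)\to0$, so $\rho_*P\to\xi_t$. By \eqref{EL}, $q(\xi_t,\xi_t)\ge q(\xi_t,\rho_*P)\ge P^2\Lambda^{N-2}/\Lambda^N$. The Khovanskii--Teissier inequalities now give $q(\xi_t,\xi_t)\ge1$ and $m(\xi_t)\ge1$. Put $u_t=m(\xi_t)-1=-t\gamma(\xi_t)$. Using (ii), $m(\xi_t)\le2$ and Diskant's inequality, we obtain
\begin{equation}\label{ut}
0\le u_t\le2|t|\eta,\qquad\|\xi_t\|^2\le3u_t,\qquad\xi_t\ge(1-Cu_t^{1/N})\Lambda.
\end{equation}

\emph{Step 2: improving the bound on $u_t$.} For $0<t\le\frac12$ put $a(t)=t^2+\max(u_t,u_{-t})$. By \eqref{EL} and \eqref{ut},
\[|\gamma(E)|\le Ct^{-1}\big(a(t)^{1/2}\|E\|+a(t)m(E)\big)\]
for pseudo-effective $E$. Suppose that $a(t)\le Ct^p$ for all $t$, with $1\le p<2$; this is true for $p=1$. Given $s$ with $u=u_s>0$, take
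\[E=\xi_s-(1-Cu^{1/N})\Lambda,\qquad t=\tfrac12u^{(1-2/N)/p}.\]
Then $|\gamma(E)|=u/|s|$, $\|E\|^2\le3u$ and $m(E)\le Cu^{1/N}$. So $u/|s|\le Cu^{1-1/N}/t$. It follows that $a(s)\le Cs^{p'}$ for $0<s\le\frac12$, where
\[\frac1{p'}-\frac12=\Big(1-\frac2N\Big)\Big(\frac1p-\frac12\Big).\]
After a number of iterations depending only on $N$, we have $a(t)^{1+1/N}\le Ct^{2+2\tau}$ with $\tau=\tau(N)>0$.

\emph{Step 3: the unmixed case.} Put $\zeta=\xi_t+\xi_{-t}-2(1-t^2)\Lambda$. By \eqref{EL}, $q(\zeta,\cdot)\ge0$ on pseudo-effective classes, and by \eqref{ut}, $\zeta+Ca(t)^{1/N}\Lambda$ is such a class. As $0\le m(\zeta)\le2a(t)$, this gives
\[m(\zeta)^2+\|\zeta\|^2\le Ca(t)^{1+1/N}\le Ct^{2+2\tau}.\]
Let $m(x)=0$. Write $x\equiv E-E'$ with $E,E'$ effective and without common components, and put $\mu=m(E)=m(E')$. Since $q(E,E')\ge0$, we have $\|E'\|^2\le\|x\|^2+2\mu^2$. Adding \eqref{EL} for $(t,E)$ and for $(-t,E')$ gives $t\gamma(x)/(N-1)\le q(\xi_t,x)+q(\zeta,E')$. Therefore
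\begin{equation}\label{almost}
\gamma(x)\le C(\eta/t)^{1/2}\|x\|+Ct^\tau(\mu+\|x\|).
\end{equation}
Let $\mu(x)$ be the infimum of $m(E)$ over all ways of writing $x\equiv E-E'$ with $E,E'$ effective. Removing common components only lowers $m(E)$, so \eqref{almost} holds with $\mu=\mu(x)$. The function $\mu(\cdot)$ is a seminorm on $\ker m$. By Hahn--Banach there is a linear form $\gamma_0$ with $\gamma_0(\Lambda)=0$, $\gamma_0(x)=\mu(x)$ and $|\gamma_0|\le\mu(\cdot)$ on $\ker m$. It satisfies (i), because $\mu(E-m(E)\Lambda)\le m(E)$. Apply \eqref{almost} to $\gamma_0$, with $\eta=1$ and a fixed small $t$. This yields $\mu(x)\le C\|x\|$. Returning to $\gamma$ and choosing $t=\frac12\eta^{1/2}$ proves the unmixed case.

\emph{Step 4: the mixed case.} Put $q_r(x,y)=xy\Lambda^rA_{r+1}\cdots A_{N-2}/\Lambda^N$. For $z$ among $\Lambda$ and the $A_i$, the formula
\[|x|^2_{r,z}=2q_r(x,z)^2/q_r(z,z)-q_r(x,x)\]
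defines a Euclidean norm with $|q_r(x,y)|\le|x|_{r,z}|y|_{r,z}$. For two such classes $z,z'$ we have $c^{-N}\le q_r(z,z')\le1$, so the norms $|\cdot|_{r,z}$ and $|\cdot|_{r,z'}$ are uniformly equivalent. Let $\beta_r$ solve $q_r(\beta_r,\cdot)=\gamma$. Then $g_r=|\beta_r|^2_{r,\Lambda}$ is the square of the dual norm of $\gamma$.

Fix $r<N-2$, and write $\beta=\beta_r$ and $A=A_{r+1}$. For a prime divisor $D$, (H) on $D$ and (i) give
\[\beta^2D\Lambda^rA_{r+2}\cdots A_{N-2}/\Lambda^N\le\gamma(D)^2/q_r(D,A)\le q_r(D,A).\]
The outer inequality is linear in $D$, so it holds for the pseudo-effective class $cA-\Lambda$. Thus $-q_{r+1}(\beta,\beta)\le c+cg_r$. Also $q_{r+1}(\beta,A)=q_r(\beta,\Lambda)=\gamma(\Lambda)$, so $|\beta|^2_{r+1,A}\le C(1+g_r)$. Hence
\[g_r\le C\eta^2+|\gamma(\beta)|\le C\eta^2+C\big(g_{r+1}(1+g_r)\big)^{1/2}.\]
By Step 3, $g_{N-2}$ is uniformly bounded and tends to $0$ with $\eta$. The same follows for $g_0$.
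\end{proof}

\subsection{The horizontal part}\label{horizsec}
We prove Proposition \ref{horizontal}. Adding a constant to the metric, we assume that $\oM\cdot\oL\cdot\oL_1\cdots\oL_{n-1}=0$. Let $\theta$ be a linear form on $V$. We will apply Proposition \ref{uniform} on $\cY_j$ with
\begin{equation}\label{data}
A_i=\cL_{i,j}+\delta_jF,\qquad\Lambda=\sum A_i,\qquad\gamma(x)=\theta[x],
\end{equation}
where $0<\delta_j\le1$ and $\cL_j^{n+1}=O(\delta_j)$. Then $A_i^{n+1}$ and $\Lambda^{n+1}$ are comparable to $\delta_j$. By Siu's inequality, $\Lambda\le cA_i$ with $c$ independent of $j$. By Lemma \ref{norm}, condition (i) holds for all $j$ after $\theta$ is rescaled.

\subsubsection*{Height zero}
Suppose $\oL^{n+1}=0$, and let $\theta$ vanish on $W$. Let $\delta_j\to0$ so slowly that $\cL_j^{n+1}$, $Q_j(\cM_j,\cM_j)$ and $Q_j(\cM_j,\cL_j)$ are $O(\delta_j)$. Then $q(\cM_j,\Lambda)$ and $q(\cM_j,\cM_j)$ stay bounded.

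Any sequence of nef classes $P_j$ with $m(\rho_*P_j)=1$ is small, because
\[P_j\cL_j^n+\delta_jP_{j,K}L^{n-1}\le P_j\Lambda^n=O(\delta_j).\]
The limit points of $[P_j]$ then lie in $W$, so $\theta[P_j]\to0$. Thus (ii) holds with constants $\eta_j\to0$. Proposition \ref{uniform} gives $\theta[\oM]=\theta[\cM_j]\to0$, and so $[\oM]\in W$.

\subsubsection*{Positive height}
The individual $\oL_i$ may still have height zero. We first show that $M$ is numerically equivalent on $X_1$ to a combination of contracted divisors. This takes two lemmas.

\begin{lemma}\label{threefold}
Let $Z$ be a projective threefold mapping onto $B$, and let $P$ be nef and big on $Z$. Put $\lambda=P^3/(3P^2F)$. Suppose that $\alpha PF=\alpha'PF=0$ and that $RP\pm\alpha'$ are nef on $Z_K$. Then for all $\epsilon>0$,
\[(\alpha\alpha'F)^2\le R^2(P^2F)\big(\lambda^{-1}+(\lambda\epsilon)^{-1/2}\big)\big(-\alpha^2P-\epsilon\,\alpha^2F\big).\]
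\end{lemma}
\begin{proof}
Pass to a good modification, perturb $P$ to be ample, and correct $\alpha,\alpha'$ by small multiples of $P$. Put $\Lambda=P+\epsilon F$ and $\kappa=R^2P^2F$, so that $-\alpha'^2F\le\kappa$. Solve $\beta\Lambda\equiv\alpha'F$. Then $\beta PF=0$. Put $x=-\beta^2\Lambda=-\alpha'\beta F$ and $y=-\beta^2F$. By Cauchy--Schwarz,
\[x^2\le\kappa y,\qquad(\alpha\alpha'F)^2=(\alpha\beta\Lambda)^2\le x\,(-\alpha^2\Lambda).\]
For a prime divisor $D$, (H) gives $\beta^2D\le(\alpha'FD)^2/\Lambda^2D\le R^2PFD/\epsilon$. By Siu's inequality $P-\lambda F$ is pseudo-effective. Substituting it for $D$ gives $(\lambda+\epsilon)y-x\le\kappa/\epsilon$. Hence $\lambda x^2\le\kappa x+\kappa^2/\epsilon$, which is the required bound on $x$.
\end{proof}

The next argument follows the method of \cite{SvH,HX}.

\begin{lemma}\label{kernel}
A class $y$ on $X_1$ with $y\cdot L_2\cdots L_{n-1}\equiv0$ is a combination of contracted divisors.
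\end{lemma}
\begin{proof}
Put $\bA_r=H^{r-1}L_{r+1}\cdots L_{n-1}$. Suppose $y\bA_r\equiv0$ with $r\le n-2$, and write $\bA_r=L_{r+1}\bB$ and $\bA_{r+1}=H\bB$. Call a prime divisor $D$ null if $D\bA_r\equiv0$; null divisors are contracted. For the form defined by $\bA_{r+1}$, the class $y$ and the null divisors lie in the negative semidefinite space $L_{r+1}^\perp$. So after adding a combination of null divisors to $y$, we may assume that $yDH\bB=0$ for all null $D$.

Now $y^2\bB D\le0$ for every prime divisor $D$. This follows from (H) on $D$, with $z=L_{r+1}$ if $D$ is not null and with $z=H$ if it is (when $H\bB D\equiv0$, the form on $D$ is zero). In the identity $0=y^2\bA_r=y^2\bA_{r+1}+y^2\bB G_{r+1}$ both terms are nonpositive. So $y^2\bA_{r+1}=0$, and $y\bA_{r+1}\equiv0$ by (H). By induction we reach $yH^{n-2}\equiv0$, that is, $y\equiv0$.
\end{proof}

Suppose now that $\oL^{n+1}>0$. Then $\oL_1^3\oL_2\cdots\oL_{n-1}>0$. Indeed, consider a vanishing product $\overline A\cdot\overline A'\cdot\bA$ of $n+1$ nef adelic line bundles with big underlying bundles. Applying \eqref{hit} to $\overline A-b\overline A'$, for the appropriate $b>0$, shows that $(\overline A+\overline A')^2\bA=0$. So any two factors may be replaced by their sum, and repeating this would give $\oL^{n+1}=0$.

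Put $\Sigma_j=\prod_{i\ge2}(L_i+H/j)$ on $X_1$. Choose $R$ with $RH\pm M$ nef, and let $G^c$ be the contracted part of $G_1$. Let $U_j$ maximize $(M+U)^2\Sigma_j$ over the divisors $U$ whose coefficients lie between those of $-RG^c$ and $RG^c$. If a component $D$ of $G^c$ has $(M+U_j)D\Sigma_j>0$, then its coefficient in $U_j$ is as large as allowed. In that case $(M+U_j)D\Sigma_j\le(M+RG_1)D\Sigma_j\le RL_1D\Sigma_j$. By symmetry,
\begin{equation}\label{box}
|(M+U_j)D\Sigma_j|\le R\,L_1D\Sigma_j.
\end{equation}
With a larger constant this also holds for the non-contracted components of $G_1$. On curves not contained in $G_1$, the degree of $L_1$ is at least that of $H$.

Take a vertical blow-up of $\cX_1$ carrying the $j$th models. On it choose an ample rational model $\cH_j$ of $H$, in such a way that the $\cH_j$ converge to $\cH$. Let $Z_j$ be a general complete intersection threefold of class proportional to $\prod_{i\ge2}(\cL_{i,j}+\cH_j/j)$. By Bertini's theorem it meets the closure of each component of $G_1$ in an irreducible surface. So the previous paragraph shows that $R'L_1\pm(M+U_j)$ are nef on $Z_{j,K}$, with $R'$ independent of $j$.

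Apply Lemma \ref{threefold} on $Z_j$ with $P=\cL_{1,j}$. Take for $\alpha$ and $\alpha'$ the class $\cM_j$ and an extension of $M+U_j$, each corrected by $O(1/j)P$. Let $j\to\infty$ along a subsequence with $U_j\to U$, and then let $\epsilon\to0$. Since $\lambda$ has a positive limit, we get $M(M+U)L_2\cdots L_{n-1}=0$. By \eqref{box}, also $U(M+U)L_2\cdots L_{n-1}=0$. Now (H), with $z=L_1$, gives $(M+U)L_2\cdots L_{n-1}\equiv0$. By Lemma \ref{kernel}, $M$ is a combination of contracted divisors on $X_1$.

Pulling back, we write $\cM_j=x_j+U_j'$ on $\cY_j$, where $x_{j,K}\equiv0$ and the components of $U_j'$ are contracted. The two summands lie in $F^\perp$, and they are orthogonal by Lemma \ref{contracted}. So $Q_j(x_j,x_j)\to0$. Use \eqref{data} with $\delta_j=1$ and any $\theta$. Since $x_{j,K}\equiv0$, we have $q(x_j,x_j)\to0$, and adding a multiple of $F$ to $x_j$ achieves $q(x_j,\Lambda)=0$ without changing this. Proposition \ref{uniform} with $\eta=1$ gives $\theta[\oM]=\theta[x_j]\to0$. This proves Proposition \ref{horizontal}.\qed

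\subsection{Proof of Theorem \ref{big}}
Put $z_j=\cL_j+F$ and $|x|_j^2=2Q_j(x,z_j)^2/Q_j(z_j,z_j)-Q_j(x,x)$. This is a seminorm, and $|Q_j(x,y)|\le|x|_j|y|_j$. In height zero, Lemma \ref{small} shows that small sequences with $Q_j(P_j-P_j',F)\to0$ satisfy $|P_j-P_j'|_j\to0$. In positive height we set $P_j=P_j'=0$.

Suppose that $\cM_j$ has the stated form. Pairing with $F$ gives $Q_j(P_j-P_j',F)\to0$. Pairing with a nef model $\cN$ then gives
\[\oM\cdot\cN\cdot\oL_1\cdots\oL_{n-1}=c\,\cN_K\cdot L_1\cdots L_{n-1}.\]
By linearity this holds for $\cN=\cM_l$, where the right side is zero. Letting $l\to\infty$ gives equality in \eqref{hit}.

Conversely, suppose that equality holds. After subtracting a suitable $cF$ we have $|\cM_j|_j\to0$. By Proposition \ref{horizontal}, we can choose $P_j,P_j'$ with $[P_j-P_j']\to[\oM]$. Then
\[\cM_j\equiv P_j-P_j'+r_j+U_j,\]
where $r_j\to0$ in $N^1(\cX_1)$ and every component of $U_j$ is vertical or contracted. Pairing with $F$ shows that $|P_j-P_j'|_j\to0$, and hence $|U_j|_j\to0$.

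Split $U_j$ into its vertical part $U_j^{\mathrm{vert}}$ and the parts $U_{j,I}$ formed by the contracted components with $I_D=I$. By Lemma \ref{contracted} these are orthogonal, so each has self-intersection tending to $0$. The sequence $|U_{j,\emptyset}|$ is negligible by the same lemma. For $i\in I$ we have $Q_j(|U_{j,I}|,\cL_{i,j})=0$, so $|U_{j,I}|$ is negligible by \eqref{transfer}.

Next we choose numbers $a_{j,v}$ such that $U_j'=U_j^{\mathrm{vert}}-\sum_va_{j,v}F_v$ satisfies $Q_j(|U_j'|,\cL_{1,j})\to0$. For $v\in S$ we use Proposition \ref{poincare} and \eqref{transfer}. For $v\notin S$ only one component $D$ of $F_v$ has $Q_j(D,\cL_{1,j})\ne0$, and we make its coefficient zero. By \eqref{transfer}, $|U_j'|$ is negligible. Pairing with $z_j$ and using \eqref{transfer} once more shows that $\sum_va_{j,v}\to0$. Finally, $r_j+\sum_va_{j,v}F$ is a difference of ample classes on $\cX_1$ which tend to $0$, and these are negligible.\qed

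\subsection{Bounded metrics}\label{boundedsec}
In this subsection the $L_i$ are ample and $\oL^{n+1}=0$. The contracted divisors are then the horizontal divisors which are exceptional over $\cX_0$. Write $x_j\preceq y_j$ if $x_j\le y_j+\delta_jF$ for some $\delta_j\to0$. We first show that Siu's inequality on the generic fiber can be realized by small sequences.

\begin{lemma}\label{perturb}
Let $(Z_j),(P_j),(P_j')$ be small, with $Z_{j,K}^n$ bounded away from $0$. There is $C$ such that for every sufficiently small $t>0$ there is a small sequence $Z_j'\preceq Z_j+t(P_j-P_j')$ with
\[(Z'_{j,K})^n\ge Z_{j,K}^n+nt\,Z_{j,K}^{n-1}(P_j-P_j')_K-Ct^2\quad\text{for large }j.\]
\end{lemma}
\begin{proof}
Let $\sigma_j$ be the right side. Let $\delta_j\to0$ so slowly that all products of $n+1$ classes among $Z_j,P_j,P_j',\cL_j$ are $o(\delta_j)$. For suitable $C$, Siu's inequality gives
\[\vol(Z_j+tP_j+\delta_jF-tP_j')\ge(n+1)\delta_j(\sigma_j-o(1)).\]
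Let $Z_j'$ be a Fujita approximation with the same lower bound on $(Z_j')^{n+1}$. This sequence is small, and $Z_j'\cL_j^n\le(\delta_j+o(\delta_j))L^n$. By Siu's inequality again, $Z_j'\ge\lambda_jF$ with $\lambda_j=(Z_j')^{n+1}/\big((n+1)(Z'_{j,K})^n\big)$. Intersecting with $\cL_j^n$ gives $\lambda_j\le\delta_j+o(\delta_j)$. Hence $(Z'_{j,K})^n\ge\sigma_j-o(1)$, and we increase $C$.
\end{proof}

For a finitely supported family $\phi=(\phi_v)$ of continuous functions and a good modification $\cY$ of $\cX_1$, put $\phi_\cY=\sum_D\phi(x_D)m_DD$. Put $F_S=\sum_{v\in S}F_v$. We postpone the proof of the next lemma to Section \ref{regsec}.

\begin{lemma}\label{regular}
Let $\cA$ be an ample $\Q$-line bundle on $\cX_0$. Let $G_\cY$ be $\R$-divisors on the good modifications $\cY$ of $\cX_1$, supported over $S$ and compatible with push-forward. Assume:
\begin{enumerate}
\item[(a)] each class $\cA+G_\cY$ is a limit of push-forwards of nef classes;
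\item[(b)] for every $\epsilon>0$ there is $\cY$ such that $0\le\rho^*G_\cY-G_{\cY'}\le\epsilon F_S$ coefficientwise, for all $\rho:\cY'\to\cY$.
\end{enumerate}
Then there is a continuous $\phi$ with $G_\cY=\phi_\cY$ for all $\cY$, and $\cA+\cO(\phi)$ is a nef adelic line bundle on $X$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{bounded}]
\emph{Step 1: $[\oL]$ is interior to $\cW$ in $W$.} Let $w=\lim[P_j']\in\cW$. Apply Lemma \ref{perturb} with $Z_j=\cL_j$ and $P_j=0$. The Khovanskii--Teissier inequality gives $Z'_{j,K}L^{n-1}\ge(L-tP'_{j,K})L^{n-1}-Ct^2$. By Lemma \ref{norm}, the pseudo-effective class $\cL_j-tP_j'+\delta_jF-Z_j'$ has image of norm $O(t^2)$ in $V$ for large $j$. So $\cW$ contains points $[\oL]-tw+O(t^2)$. A linear form which is nonnegative on $\cW$ and vanishes at $[\oL]$ must therefore vanish at $w$. This proves the claim. Hence there are an integer $R_0$ and small sequences $(P_j^\pm)$ with $[P_j^\pm]\to[R_0\oL\pm\oM]$.

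\emph{Step 2: comparison on the generic fiber.} Let $\mathcal B$ be a class on $\cX_0$, and let $P_j$ be nef classes with $[P_j]\to[\mathcal B]$. We claim that
\begin{equation}\label{compare}
P_{j,K}\le\mathcal B_K+o(1)L.
\end{equation}
The class $\cL_0$ is big on $\cX_1$, so $[\mathcal B+\epsilon_j\cL_0-P_j]$ is the image of an effective divisor for some $\epsilon_j\to0$. Thus $(\mathcal B+\epsilon_j\cL_0-P_j)_K$ is the class of a divisor whose push-forward to $X$ is effective and whose negative is nef over $X$. This divisor is effective by the negativity lemma.

\emph{Step 3: maximizing the generic volume.} Using Lemma \ref{small}, choose an integer $R$ so large that
\[\Xi_j^\pm:=(R+R_0)\cL_j-P_j^\mp\succeq\cL_j,\]
and that the bundles $\cA_\pm=R\cL_0\pm\cM_1$ are ample on $\cX_0$. Their generic fibers are $A_\pm=RL\pm M$. Fix a sign and omit it. Then $[\Xi_j]\to[\cA]$, and $\Xi_{j,K}\ge A-o(1)L$ by \eqref{compare}.

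Let $\sigma$ be the supremum of $\limsup Z_{j,K}^n$ over all sequences of nef classes $Z_j\preceq\Xi_j$. These sequences are small, and $L^n\le\sigma<\infty$. By a diagonal argument, after passing to a subsequence of indices, one of them has $Z_{j,K}^n\to\sigma$. Apply Lemma \ref{perturb} to $Z_j+t(\Xi_j-Z_j)\preceq\Xi_j$ and let $t\to0$. This gives
\[\limsup Z_{j,K}^{n-1}A\le\limsup Z_{j,K}^{n-1}\Xi_{j,K}\le\sigma.\]
By the Khovanskii--Teissier inequalities, $\sigma\ge A^n$, and so $Z_{j,K}A^{n-1}\ge A^n-o(1)$. On the other hand $\Xi_{j,K}A^{n-1}\to A^n$. Thus the pseudo-effective classes $\Xi_j+\delta_jF-Z_j$ have degree tending to $0$ on the generic fiber, and $[Z_j]\to[\cA]$ by Lemma \ref{norm}. Now \eqref{compare} and Diskant's inequality over $\overline K$ give, for both signs,
\begin{equation}\label{generic}
(1-o(1))A_\pm\le Z^\pm_{j,K}\le(1+o(1))A_\pm.
\end{equation}

\emph{Step 4: passing to the limit.} Put $P_j=Z_j^++Z_j^-+F$ and $\Lambda_j=2R\cL_j+F$. By Lemma \ref{small} and \eqref{generic}, all the products $P_j^a\Lambda_j^{n+1-a}$ have the same limit $(n+1)(2RL)^n$. Diskant's inequality, used in both directions, gives
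\[(1-o(1))\Lambda_j\le P_j\le(1+o(1))\Lambda_j.\]
So the push-forwards of $Z_j^\pm$ to any fixed good modification $\cY$ of $\cX_1$ are bounded. Let $Z_\cY^\pm$ be their limits along a fixed nonprincipal ultrafilter. Writing $\oL=\cL_0+\cO(\ell)$, we obtain
\[Z_\cY^++Z_\cY^-\equiv2R(\cL_0+\ell_\cY).\]

Since $[Z_j^+]\to[\cA_+]$, the class $Z^+_{\cX_1}-\cA_+$ is represented by a divisor with vertical and contracted components. Its generic fiber is numerically trivial by \eqref{generic}, hence zero by the negativity lemma. So this divisor is vertical. Enlarge $S$ to contain its support and that of $\ell$. Let $G_\cY^+$ be the unique divisor on $\cY$ which pushes forward to it and satisfies $Z_\cY^+\equiv\cA_++G_\cY^+$. Put $G_\cY^-=2R\ell_\cY-G_\cY^+$, so that $Z_\cY^-\equiv\cA_-+G_\cY^-$.

For $\rho:\cY'\to\cY$, both exceptional divisors $\rho^*G_\cY^\pm-G_{\cY'}^\pm$ are effective, by the negativity lemma and passage to the limit. Their sum is $2R(\rho^*\ell_\cY-\ell_{\cY'})$. It is supported over $S$, and it is at most $\epsilon F_S$ once $\cY$ carries a model function sufficiently close to $\ell$. So Lemma \ref{regular} applies to both signs. It gives nef adelic line bundles $\overline A_\pm=\cA_\pm+\cO(\phi^\pm)$ with $\phi^++\phi^-=2R\ell$. Then $\oM'=\overline A_+-R\oL$ is a metric on $M$, and $R\oL\pm\oM'=\overline A_\pm$ are nef.
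\end{proof}

\subsection{Regularity}\label{regsec}
We prove Lemma \ref{regular}. The regularization by multiplier ideals is that of \cite{BFJ2}, with the test ideals of \cite{Mu} in positive characteristic. The gluing imitates Richberg's in complex geometry. A related descent along alterations, over trivially valued fields, is carried out in \cite{FHX}.

\emph{Step 1: approximation on an alteration.} Fix $\epsilon>0$ and $\cY$ as in (b). Choose a $\Q$-divisor $G$ between $G_\cY+\epsilon F_S$ and $G_\cY+2\epsilon F_S$. For every $\cY'$ over $\cY$, the class $\cA+G_{\cY'}+\epsilon F_S$ is big, since it lies on a segment joining a pseudo-effective class to a big one. By (a) and the continuity of asymptotic multiplicities on the big cone, it has multiplicity zero along every prime divisor of $\cY'$. By (b), the asymptotic order of vanishing of $\cA+G$ along any divisorial valuation $w$ is therefore at most $2\epsilon w(F_S)$.

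Pull back to the smooth cover $\cY^s$. For divisible $m$, let $\mathfrak b_m$ be the asymptotic multiplier ideal (in characteristic zero) or test ideal (in positive characteristic) of $m(\cA+G)$. We use three facts from \cite[Chapter 11]{La} and \cite[Sections 3 and 4]{Mu}. The ideal $\mathfrak b_m$ contains the base ideal of $m(\cA+G)$; one has $\mathfrak b_{lm}\subset\mathfrak b_m^l$; and $\mathfrak b_m\otimes\cO(m(\cA+G)+\mathcal E)$ is globally generated for a line bundle $\mathcal E$ independent of $m$. The first two facts give $w(\mathfrak b_m)\le2m\epsilon w(F_S)$.

Let $p:Y^s\to X$ be the map of generic fibers, and let $g$ be the model function of $G$. Put $u_m=g+\frac1m\log|\mathfrak b_m|$. These functions vanish outside $S$. They satisfy $g-2\epsilon\le u_{2m}\le u_m\le g$, and
\[u_m=\tfrac1m\log\max_s\|s\|,\]
where $s$ runs over finitely many sections of $mA+E$ on $Y^s$. Here $A=\cA_K$ and $E=\mathcal E_K$, and norms always come from the models $\cA$ and $\mathcal E$. Moreover, $\cA+\cO(u_m)+\mathcal E/m$ is nef.

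\emph{Step 2: continuity.} Fix $v\in S$, and let $u$ be the decreasing limit of the $u_m$ along $m=2^im_0$. We claim that $u$ is constant on the fibers of $p^{\an}$. The group of automorphisms of $\cY^s$ over $\cY$ preserves $u$. Since $X$ is normal, it acts transitively on the analytic fibers of the finite part of the Stein factorization of $p$. So it suffices to compare two points in one fiber of the birational part. Over a large complete algebraically closed field, they lift to rational points joined by a chain of projective curves contracted by $p$. On the normalization of such a curve the metric of $\cA$ is constant. Locally, if $\varrho\ge0$ is a weight of $\mathcal E$, the functions $u_m+\varrho/m$ are subharmonic and decrease to $u$. So $u$ is subharmonic, and it is constant by the maximum principle \cite[Chapter 3]{Th}. This proves the claim.

Thus $g$ oscillates by at most $2\epsilon$ on each fiber of the surjection $p^{\an}$ of compact spaces. A partition of unity gives a continuous $\phi^\epsilon$ on $X_v^{\an}$ with $|\phi^\epsilon\circ p-g|\le3\epsilon$. At every point $x_D$, the value of $\phi^\epsilon$ is within $6\epsilon$ of $\ord_D(G_{\cY'})/m_D$. By density, the $\phi^\epsilon$ converge uniformly as $\epsilon\to0$ to a function $\phi$ with $G_{\cY'}=\phi_{\cY'}$ for all $\cY'$.

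After renaming $\epsilon$, we have for every $\epsilon>0$ data as in Step 1 with $|u_m-\phi\circ p|\le\epsilon$ for all $m$. Letting $m\to\infty$ and then $\epsilon\to0$ shows that all heights of points for $\cA+\cO(\phi)$ are nonnegative.

\emph{Step 3: semipositivity.} Fix $v\in S$. On a reduced closed subscheme $Z\subset X$, an \emph{FS function} is a function $\frac1m\log\max\|s_i\|$, where the $s_i\in H^0(Z,mA)$ have no common zero. These functions are stable under maxima, include the rational constants, and extend from closed subschemes. They are model functions $\psi$ for which $\cA+\cO(\psi)$ is nef on the fiber over $v$. Conversely, every such model function is a uniform limit of FS functions, as one sees by adding a small relatively ample class, since $A$ is ample.

We show by Noetherian induction that $\phi|_Z$ is a uniform limit of FS functions. For $Z=X$ this finishes the proof: approximating $\phi$ from above gives relatively nef models with nonnegative heights, and these are nef.

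Fix $\epsilon$, the corresponding data, and an irreducible component $Z_1$ of $Z$. Choose a subvariety $T\subset Y^s$ which maps generically finitely onto $Z_1$. As $A|_T$ is big, there is a nonzero $e\in H^0(T,cA-E)$ for some $c$. Choose a closed $Z'\subsetneq Z$, containing the other components, such that over $Z\setminus Z'$ the scheme $Z$ is normal, $T$ is finite and flat, and $e$ has no zero. Choose finitely many sections $b$ of some $c'A$ on $Z$, with common zero set $Z'$, lying in a high power of the ideal of $Z'$.

For each section $s$ from Step 1, let $a_i$ be the coefficients of the characteristic polynomial of $se|_T$ over $Z_1$. They are sections of $i(m+c)A$ on the normalization of $Z_1$. By the choice of $b$, each $ba_i$ extends by zero to a section on $Z$. For $x\in(Z\setminus Z')^{\an}$,
\[\max_i\|a_i(x)\|^{1/i}=\max\{\|se(y)\|:y\in T^{\an},\ p(y)=x\}.\]
Let $\psi_1$ be the maximum of all the functions $(i(m+c)+c')^{-1}\log\|ba_i\|$ and a very negative constant. It is an FS function. Given a compact subset of $(Z\setminus Z')^{\an}$, for $m$ large we have $\psi_1\le\phi+2\epsilon$ on $Z^{\an}$, and $\psi_1\ge\phi-2\epsilon$ on that subset.

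Put $\beta=\log\max\|b\|$. By induction there is an FS function $\psi_2$ on $Z$ with $\phi-5\epsilon<\psi_2<\phi-3\epsilon$ on $Z'^{\an}$, and hence on $\{\beta\le-r\}$ for a large integer $r$. Choose $\psi_1$ for the compact set $\{\beta\ge-r-1\}$, and put $\psi_3=\max(\psi_1,\psi_2)$. Then $\psi_3=\psi_1$ where $-r-1\le\beta\le-r$. Define $\psi$ to be $\psi_3$ on $\{\beta\le-r\}$ and $\psi_1$ elsewhere. Then $|\psi-\phi|\le5\epsilon$.

For a large integer $l$ we have $\psi=\psi_1+\min(\psi_3-\psi_1,l\chi)$, where $\chi=\min(1,\max(0,-r-\beta))$. So $\psi$ is a model function. On a normalized model carrying all these functions, $\psi-\psi_1$ and $\psi_3-\psi$ are effective divisors. Their supports are disjoint, because the two functions are never positive at the same point. A curve in the fiber which is not contained in the first support has degree at least its degree for $\psi_1$. A curve contained in it has the same degree as for $\psi_3$. So $\cA+\cO(\psi)$ is nef on the fiber, which completes the induction.\qed

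\subsection{Proof of Theorem \ref{main}}
By \eqref{hit} and Cauchy--Schwarz, the equality cases form a group. It contains the trace, which is numerically trivial, and Corollary \ref{vertical} describes its vertical elements. If $\oL^{n+1}=0$, every product of $n+1$ $\oL$-bounded line bundles vanishes, and the $\oL_i$ are $\oL$-bounded. This proves that the stated conditions are sufficient.

Suppose that equality holds. If $\oL^{n+1}=0$, Propositions \ref{horizontal} and \ref{bounded} give an $\oL$-bounded metric $\oM'$ on $M$. Then $\oM-\oM'$ is a vertical equality case, and Corollary \ref{vertical} applies.

If $\oL^{n+1}>0$, then $[\oM]=0$, so $M$ is numerically trivial by the negativity lemma. By \cite[Section 2.3]{C1}, $M$ has a flat metric $\oM'$, and it is orthogonal to all vertical line bundles. So $\oM'$ and $\oM-\oM'$ are both equality cases. By \cite[Theorem 3.3]{C1}, for ample $L_i$ a flat metric gives equality only if $M$ lies in the trace. Corollary \ref{vertical} finishes the proof.\qed

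\section{Algebraic dynamical systems}\label{dyn}

\begin{proof}[Proof of Theorem \ref{rigid}]
Put $\oN=\overline A+\overline A'$. The theorem of successive minima \cite[Section 2.4]{C1} gives $\oN^{n+1}=0$. Choose $a\in\Q$ with $(A'-aA)A^{n-1}=0$. Then $\overline A'-a\overline A$ is an equality case for $\oL_1=\dots=\oL_{n-1}=\overline A$. By Theorem \ref{main}, $\overline A'=\oM'+\cO(f)$ with $\oM'$ bounded by $\overline A$.

The bundle $\cO(f)$ is then $\oN$-bounded, so $\cO(f)^2\oN^{n-1}=0$. Under this boundedness condition, the local Hodge Index Theorem \cite[Theorem 2.1]{YZ} says that every $f_v$ is constant. Since $\cO(f)\cdot\oN^n=0$, the constants sum to zero, so $\pm\cO(f)$ are nef. Hence $\overline A'$ is $\overline A$-bounded. Now exchange the two bundles, and recall that nef bundles have nonnegative heights.
\end{proof}

For curves the same statement follows directly from \cite[Theorem 3.1]{C1}.

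\begin{cor}
Let $(X',f)$ and $(X'',g)$ be polarized dynamical systems over $K$, with canonical heights $\widehat h_f$ and $\widehat h_g$. Let $Z\subset X'\times X''$ be an irreducible subvariety over $\overline K$ whose two projections are finite. If $\widehat h_f(x)+\widehat h_g(y)$ tends to $0$ along a generic sequence of points $(x,y)\in Z(\overline K)$, then for some $C>0$,
\[C^{-1}\widehat h_f(x)\le\widehat h_g(y)\le C\,\widehat h_f(x)\quad\text{for all }(x,y)\in Z(\overline K).\]
\end{cor}
\begin{proof}
After a finite extension of $K$, apply Theorem \ref{rigid} to the pullbacks of the two canonical adelic line bundles to the normalization of $Z$.
\end{proof}

Both proofs use only that the essential minimum is zero, so a Zariski dense set of common points of height zero also suffices. Taking $X'=X''$ and $Z$ inside the diagonal therefore recovers \cite[Theorem 4.6]{C1}.

\section{Related results and further questions}\label{further}

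Theorem \ref{main} does not extend as stated to big $L_i$. Let $X$ be the blow-up of $\mathbb P^2_K$ at a $k$-point. Give the exceptional divisor $M$ and the pullback $L_1$ of $\cO(1)$ the metrics of the constant model. Equality holds in \eqref{hit}, both for $\oL_1$ and for $\oL_1+F$. But $M$ is neither numerically trivial nor $L_1$-bounded. Its closure is a negligible divisor in the sense of Theorem \ref{big}.

We leave two questions open. First, \eqref{hit} remains true for nef $\oL_i$ as long as $L_1\cdots L_{n-1}\not\equiv0$. We do not describe the equality cases when some $L_i$ is not big, since \eqref{kodaira} is used throughout. Second, we expect Theorem \ref{main} to hold over number fields, without the trace. Our proof of Proposition \ref{uniform} uses the finite dimension of the N\'eron--Severi space, and so does not cover Archimedean places.

\end{document}
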